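\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\U[2]{\mathrm{U}_{#1}^{#2}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{The unimodality threshold of the Veronese construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beck and Stapledon asked for the optimal dilation factor beyond which the $h^\ast$-polynomials of all $d$-dimensional lattice polytopes are well behaved. We show that for unimodality this factor has order $\sqrt d$. The bounds known before were linear in $d$. For arbitrary numerator polynomials of degree at most $d$ with nonnegative coefficients, and for Hilbert series of Cohen--Macaulay rings, the threshold is $\sqrt{3d}+O(1)$.

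Lattice polytopes do better. We prove that any $a$ consecutive entries of $(h^\ast_1,\ldots,h^\ast_d)$ add up to at least the sum of the last $a$ entries. From this we deduce that, for large $d$, the $r$-th dilate has a unimodal $h^\ast$-polynomial whenever $r\geq\sqrt d$. The constant $1$ in this bound cannot be lowered below $\sqrt3/2$.
\end{abstract}

\maketitle

\section{Introduction}
Fix integers $n,r\geq1$ and a real polynomial $h(t)$. If we expand $h(t)/(1-t)^n=\sum_{k\geq0}a_kt^k$ and retain every $r$-th coefficient, then
\[
\sum_{k\geq0}a_{rk}t^k=\frac{\U rn h(t)}{(1-t)^n}
\]
for a polynomial $\U rn h(t)$. This article asks how large $r$ must be for $\U rn h(t)$ to be unimodal when $h(t)$ has nonnegative coefficients. We pay particular attention to polynomials $h(t)=h_0+h_1t+\cdots+h_dt^d$ that satisfy the \textbf{window inequalities}
\begin{itemize}
\item[(W)] $h_{b+1}+\cdots+h_{b+a}\geq h_{d-a+1}+\cdots+h_d$ \ for all $a\geq1$ and $b\geq0$ with $a+b\leq d$.
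\end{itemize}

The operator $\U r{d+1}$ describes how the numerator of a Hilbert series changes on passing from a graded ring of dimension $d+1$ to its $r$-th Veronese subring. In particular, it sends the $h^\ast$-polynomial of a $d$-dimensional lattice polytope $P$ to that of $rP$. Before dilating, unimodality can fail even for reflexive polytopes~\cite{Payne}. Ferroni~\cite{Ferroni} recently showed that it can also fail for polytopes with the integer decomposition property.

Brenti and Welker~\cite{BrentiWelker} proved that $\U r{d+1}h(t)$ is real-rooted for large $r$, and hence log-concave and unimodal. Beck and Stapledon~\cite{BeckStapledon} showed that these properties hold from a value of $r$ on that depends only on $d$. They left open the problem of finding the optimal value, in three settings: polynomials with nonnegative coefficients, Cohen--Macaulay rings, and lattice polytopes (see also~\cite[Section 4.2]{Braun}). Higashitani~\cite{Higashitani} obtained log-concavity for $r\geq\deg h$, and Jochemko~\cite{Jochemko18} obtained real-rootedness in the same range. See~\cite{Liu,Nill} for recent related work.

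We treat the unimodality part of this problem. To our knowledge, $r\geq\deg h$ has remained the best general bound for it. For log-concavity and real-rootedness a linear bound is unavoidable (Remark~\ref{rem:logconcave}), so a substantial improvement cannot pass through either property.

Our argument can be compared with the method of Jochemko~\cite{Jochemko18,Jochemko22}. It regards $\U rnh(t)$ as a nonnegative combination of the sections of $(1+t+\cdots+t^{r-1})^n$. A single compatibility property of these sections, interlacing, then controls all such combinations at once. In~\cite{Jochemko22} the method is carried over to the two parts of the symmetric decomposition. Interlacing is available while the shifts $0,1,\ldots,\deg h$ span at most one period $r$. We use a different compatibility that suffices for unimodality: at each point, one combination of the first and second derivative is negative on all the interpolated sections. This survives for about $\sqrt{n/3}$ periods.

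Section~\ref{sec:prelim} contains the tools that we need. In Section~\ref{sec:unimodal} we locate the threshold for arbitrary nonnegative coefficients.

\begin{thm}\label{thm:general}
There is an absolute constant $C$ such that the following holds for all integers $n\geq C$, $r\geq2$ and $s\geq0$.
\begin{itemize}
\item[(i)] If $3s^2\leq(n-C)(r^2-1)$, then $\U rnh(t)$ is unimodal for every polynomial $h(t)$ of degree at most $s$ with nonnegative coefficients.
\item[(ii)] If $3s^2\geq(n+C)(r^2-1)$, then $\U rn(1+t^s)$ is not unimodal.
\end{itemize}
\end{thm}

In the first two settings of Beck and Stapledon the optimal value for unimodality is therefore $\sqrt{3d}+O(1)$ (Corollary~\ref{cor:rings}). A precursor is Handelman's theorem~\cite{Handelman} that $(1+t)^m(1+t^k)$ is unimodal if and only if $m\geq k^2-3$.

The extremal polynomial $1+t^d$ violates Property (W) when $d\geq2$. In Section~\ref{sec:windows} we show that this property lowers the threshold. This is our main theorem.

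\begin{thm}\label{thm:main}
There is a number $d_0$ such that the following holds for $d\geq d_0$. If $h(t)$ has degree at most $d$, has nonnegative coefficients and satisfies Property {\rm(W)}, then $\U r{d+1}h(t)$ is unimodal for all $r\geq\sqrt d$.
\end{thm}

In Section~\ref{sec:symmetric} we combine Theorem~\ref{thm:general} with Jochemko's formula for the symmetric decomposition. Higashitani~\cite{Higashitani} proved that $\U r{d+1}h(t)$ is alternatingly increasing for $r\geq\max\{s,d+1-s\}$, where $s=\deg h$, under the usual inequalities of Hibi and Stanley. We show that $r\geq\max\{2\sqrt d,d+1-s\}$ is enough for large $d$ (Theorem~\ref{thm:alternating}).

Section~\ref{sec:ehrhart} is devoted to lattice polytopes. There we prove the following.

\begin{thm}\label{thm:windows}
The $h^\ast$-polynomial of every $d$-dimensional lattice polytope satisfies Property {\rm(W)}.
\end{thm}

It follows that, for large $d$, the optimal value for unimodality of dilated lattice polytopes lies between $\frac12\sqrt{3d}-1$ and $\lceil\sqrt d\,\rceil$ (Corollary~\ref{cor:threshold}). For polytopes of degree at most $\frac{d+1}2$ we obtain it up to a bounded error (Corollary~\ref{cor:degree}). We do not close the gap between the constants $\sqrt3/2\approx0.866$ and $1$ for polytopes of arbitrary degree, and we do not compute $C$ or $d_0$.

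\section{Preliminaries}\label{sec:prelim}

\subsection{Unimodality and symmetric decompositions}
A polynomial $\sum_kc_kt^k$ with nonnegative coefficients is \textbf{unimodal} if its coefficients first weakly increase and then weakly decrease. We put $c_k=0$ for all integers $k$ outside its support. Unimodality fails exactly when
\begin{equation}\label{eq:dip}
c_k>c_{k+1}\quad\text{and}\quad c_l<c_{l+1}\qquad\text{for some }k<l.
\end{equation}

A polynomial $h(t)$ of degree at most $d$ can be written uniquely as $p(t)+tq(t)$ with $p(t)=t^dp(1/t)$ and $q(t)=t^{d-1}q(1/t)$. The pair $(p,q)$ is its \textbf{symmetric decomposition}. We call $h(t)$ \textbf{alternatingly increasing} if
\[
0\leq h_0\leq h_d\leq h_1\leq h_{d-1}\leq\cdots\leq h_{\lfloor(d+1)/2\rfloor}.
\]
This implies unimodality. We have $p_i-p_{i-1}=h_i-h_{d+1-i}$ and $q_i-q_{i-1}=h_{d-i}-h_i$. Hence $h(t)$ is alternatingly increasing if and only if $p$ and $q$ have nonnegative coefficients and are unimodal (see~\cite{BJM}).

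\subsection{The Veronese operator}
Write $[r]=1+t+\cdots+t^{r-1}$ and $[r]^n=\sum_jN_jt^j$. The sequence $(N_j)$ is unimodal and symmetric about $m=n(r-1)/2$. The identity $h(t)/(1-t)^n=h(t)[r]^n/(1-t^r)^n$ gives the following.

\begin{lem}[{\cite{BeckStapledon,BrentiWelker}}]\label{lem:section}
For every polynomial $h(t)$, the coefficient of $t^k$ in $\U rnh(t)$ is
\[
c_k=\sum_ih_iN_{rk-i}.
\]
\end{lem}

For a polynomial of degree $s\leq d$, the inequalities of Hibi~\cite{Hibi90} and Stanley~\cite{Stanley91} are
\begin{itemize}
\item[(H)] $h_0+\cdots+h_i\geq h_d+\cdots+h_{d-i+1}$ \ for all $i$,
\item[(S)] $h_0+\cdots+h_i\leq h_s+\cdots+h_{s-i}$ \ for all $i$.
\end{itemize}
Both hold for $h^\ast$-polynomials. The next statement is contained in~\cite[Propositions 3.1 and 3.2 and the proof of Corollary 3.3]{Jochemko22}.

\begin{prop}[{\cite{Jochemko22}}]\label{prop:jochemko}
Let $h(t)$ have degree $s\leq d$ and nonnegative coefficients, and assume {\rm(H)} and {\rm(S)}. Let $r\geq d+1-s$. Denote the symmetric decompositions of $h(t)$ and $\U r{d+1}h(t)$ by $(p,q)$ and $(\tilde p,\tilde q)$. Then $p$ and $[r]h-p$ have nonnegative coefficients, and
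\[
\tilde p=\U rd\,p,\qquad t\tilde q=\U rd\bigl([r]h-p\bigr).
\]
\end{prop}

\subsection{A local limit theorem}
From now on let $n\geq16$ and $r\geq2$, and put
\[
\sigma=\sqrt{\frac{n(r^2-1)}{12}},\qquad\delta=\frac r\sigma,\qquad\text{so that}\quad\sqrt{\frac{12}n}\leq\delta\leq\frac4{\sqrt n}\leq1.
\]
The probability distribution $(r^{-n}N_j)$ has mean $m$ and variance $\sigma^2$. Define
\[
\chi(\theta)=\frac{\sin(r\theta/2)}{r\sin(\theta/2)},\qquad
g(z)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\chi(\xi/\sigma)^n\cos(z\xi)\,d\xi .
\]
The function $g$ is even and smooth. By Fourier inversion,
\begin{equation}\label{eq:inversion}
N_j=\frac{r^n}{\sigma}\,g\Bigl(\frac{j-m}{\sigma}\Bigr)\qquad\text{for all }j\in\Z.
\end{equation}
Let $\phi(z)=e^{-z^2/2}/\sqrt{2\pi}$. The following estimate is of a standard kind. We include the proof because we need it uniformly in $r$.

\begin{lem}\label{lem:llt}
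There is an absolute constant $C_0$ such that $|g^{(j)}(z)-\phi^{(j)}(z)|\leq C_0/n$ for all $z\in\R$ and $0\leq j\leq4$.
\end{lem}
\begin{proof}
We compare $\chi(\xi/\sigma)^n$, extended by zero outside $[-\pi\sigma,\pi\sigma]$, with $e^{-\xi^2/2}$. It suffices to show that $|\xi|^j$ times their difference has $L^1$-norm $O(1/n)$. Put $\theta=\xi/\sigma$, so that $r\theta=\delta\xi$.

Let $|\xi|\leq\pi/\delta$. The product formula for the sine gives
\[
\log\chi(\theta)=-\sum_{k\geq1}\frac{\zeta(2k)}k\,(r^{2k}-1)\Bigl(\frac\theta{2\pi}\Bigr)^{2k}.
\]
The term $k=1$ of the sum equals $\xi^2/(2n)$. The others are nonnegative and add up to at most $(r\theta)^4\leq256\,\xi^4/n^2$. Hence
\[
0\leq e^{-\xi^2/2}-\chi(\theta)^n\leq\frac{256}n\,\xi^4e^{-\xi^2/2},
\]
and this range contributes $O(1/n)$.

Let $\pi/\delta\leq|\xi|\leq\pi\sigma$. We have $r\sin(\pi/2r)\geq\sqrt2$ and $\sin(|\theta|/2)\geq|\theta|/\pi$. So $|\chi(\theta)|$ is at most both $2^{-1/2}$ and $\pi/(\delta|\xi|)$, and
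\[
|\chi(\theta)|^n\leq2^{3-n/2}\Bigl(\frac{\pi}{\delta\xi}\Bigr)^6.
\]
As $\pi/\delta\leq\sqrt n$, the integral of $|\xi|^j|\chi(\theta)|^n$ over this range is $O(2^{-n/2}n^{5/2})$. Finally, $\pi/\delta\geq\pi\sqrt n/4$, so the integral of $|\xi|^je^{-\xi^2/2}$ over $|\xi|\geq\pi/\delta$ is exponentially small in $n$.
\end{proof}

\section{Unimodality of $\U rnh(t)$}\label{sec:unimodal}
In this section we prove Theorem~\ref{thm:general}. Let $h(t)\neq0$ have nonnegative coefficients, and let $\mu_h$ be the probability measure with mass $h_i/h(1)$ at $i/\sigma$. For $h^\ast$-polynomials this is a rescaling of the $h^\ast$-distribution studied in~\cite{BHMMV}. By Lemma~\ref{lem:section} and~\eqref{eq:inversion}, the coefficients of $\U rnh(t)$ are
\begin{equation}\label{eq:sample}
c_k=\frac{r^nh(1)}\sigma\,(\mu_h*g)(x_k),\qquad x_k=\frac{rk-m}\sigma .
\end{equation}
The points $x_k$ form an arithmetic progression with difference $\delta$.

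For a probability measure $\mu$ and $f=\mu*\phi$ we have
\begin{equation}\label{eq:derivatives}
f'(X)=\int(y-X)\,\phi(y-X)\,d\mu(y),\qquad f''(X)=\int\bigl((y-X)^2-1\bigr)\phi(y-X)\,d\mu(y).
\end{equation}

\begin{lem}\label{lem:dip}
Let $h(t)$ have degree at most $s$ and nonnegative coefficients, and let $f=\mu_h*\phi$. If $\U rnh(t)$ is not unimodal, then there is a point $X\in[-1,s/\sigma+1]$ with
\[
|f'(X)|\leq C_0/n\qquad\text{and}\qquad f''(X)\geq-C_0/n.
\]
\end{lem}
\begin{proof}
Take $k<l$ as in~\eqref{eq:dip}. If $x_{k+1}\leq0$, then $rk-i<r(k+1)-i\leq m$ for all $i\geq0$, and so $c_k\leq c_{k+1}$ by Lemma~\ref{lem:section}. Therefore $x_{k+1}>0$. In the same way $x_l<s/\sigma$. Hence $[x_k,x_{l+1}]\subseteq[-1,s/\sigma+1]$.

By~\eqref{eq:dip} and~\eqref{eq:sample}, the minimum of $\mu_h*g$ on $[x_k,x_{l+1}]$ is attained at neither endpoint. At a minimizer $X$ the first derivative vanishes and the second is nonnegative. Now apply Lemma~\ref{lem:llt}.
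\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $C\geq16$ be large in terms of $C_0$. Put $L=s/\sigma$, so that
\[
\frac{L^2}4=\frac{3s^2}{n(r^2-1)}.
\]

(i) Here $L^2/4\leq1-C/n$. Suppose that $\U rnh(t)$ is not unimodal, and take $X$ from Lemma~\ref{lem:dip}. Put $\kappa=2X-L$. Then $|\kappa|\leq4$, and so $f''(X)+\kappa f'(X)\geq-5C_0/n$. On the other hand, for $y\in[0,L]$ we have $|y-X|\leq3$ and
\[
(y-X)^2+\kappa(y-X)-1=\Bigl(y-\frac L2\Bigr)^2-\frac{\kappa^2}4-1\leq\frac{L^2}4-1\leq-\frac Cn .
\]
By~\eqref{eq:derivatives}, $f''(X)+\kappa f'(X)\leq-\phi(3)C/n$. This is a contradiction if $C>5C_0/\phi(3)$.

(ii) Put $b=L/2$, so that $b^2\geq1+C/n$. By~\eqref{eq:sample}, the coefficients of $\U rn(1+t^s)$ are proportional to the values of the even function $G(x)=g(x-b)+g(x+b)$ along a progression with difference $\delta$.

Suppose first that $b\leq4$. For $|x|\leq2\delta$ we have $x^2\leq64/n$. Also $\phi''(b)=(b^2-1)\phi(b)\geq C\phi(4)/n$. Taylor's formula and Lemma~\ref{lem:llt} give
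\[
G''(x)\geq2g''(b)-x^2\sup|g^{(4)}|\geq\frac{2C\phi(4)-2C_0-64\,(\sup|\phi^{(4)}|+C_0)}n>0.
\]
Thus $G$ is a strictly increasing function of $|x|$ on $[-2\delta,2\delta]$. The progression has four consecutive points in $[-2\delta,2\delta)$. The function $G$ drops from the first to the second and rises from the third to the fourth, so~\eqref{eq:dip} holds.

Suppose now that $b>4$. Then $G\leq2\phi(3)+2C_0/n$ on $[-1,1]$, while $G\geq\phi(1)-2C_0/n$ on $[-b-1,-b+1]$ and on $[b-1,b+1]$. Each of the three intervals meets the progression. Since $\phi(1)>2\phi(3)$ and $n\geq C$, unimodality fails again.
\end{proof}

\begin{cor}\label{cor:rings}
Consider the least $r_0$ such that $\U r{d+1}h(t)$ is unimodal for all $r\geq r_0$ and all $h(t)$ of degree at most $d$ with nonnegative coefficients. Then $r_0=\sqrt{3d}+O(1)$.

The same is true if $h(t)$ only ranges over those numerators of degree at most $d$ that come from Hilbert series of $(d+1)$-dimensional graded Cohen--Macaulay rings which are finite over the subalgebra generated in degree one.
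\end{cor}
\begin{proof}
For $n=d+1$ and $s=d$, the two conditions in Theorem~\ref{thm:general} read $r^2\geq3d+O(1)$ and $r^2\leq3d+O(1)$. The rings in question have numerators with nonnegative coefficients. The numerator $1+t^d$ occurs for $\C[x_0,\ldots,x_d,y]/(y^2-F(x))$, where $\deg y=d$ and $F$ is a form of degree $2d$.
\end{proof}

\section{Window inequalities}\label{sec:windows}
We turn to Theorem~\ref{thm:main}. For $r\geq\sqrt d$ the measure $\mu_h$ can be spread over an interval of length about $\sqrt{12}$, whereas the previous section allows only length $2$. Property (W) makes up for the difference, because it forces mass into every gap that is long enough. We first prove a continuous version of the theorem.

\begin{prop}\label{prop:continuous}
Let $\mu$ be a probability measure on $[0,\sqrt{12}]$ such that
\begin{equation}\label{eq:window}
\mu\bigl((y,\infty)\bigr)\leq\mu\bigl([\alpha,\beta]\bigr)\qquad\text{whenever }\ 0\leq\alpha\leq\beta\leq y\ \text{ and }\ \beta-\alpha>\sqrt{12}-y.
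\end{equation}
Then $f=\mu*\phi$ has a negative second derivative at each of its critical points.
\end{prop}

The proof reflects the positive part of a test function onto its negative part. For $X\geq1$ put
\[
Y=X+\frac1X,\qquad w=\frac1X+0.65,\qquad\Psi(y)=y\,(y-Y)\,e^{-(y-X)^2/2}.
\]
Note that $Y\geq2$ and $0<w<Y$. The function $\Psi$ is negative on $(0,Y)$ and positive on $(Y,\infty)$.

\begin{lem}\label{lem:reflection}
If $X\geq1$ and $Y\leq\sqrt{12}$, then $\Psi(Y+v)<-\Psi(Y-u)$ for all $0<v\leq u\leq w$.
\end{lem}
\begin{proof}
Put $\rho=0.65$ and $\kappa=X-1/X$. Since $\kappa^2=Y^2-4\leq8$, we have $0\leq\kappa\leq3$. In the variable $z=y-X$ the function $\Psi$ equals $(z^2+\kappa z-1)e^{-z^2/2}$, and the point $y=Y-w$ corresponds to $z=-\rho$.

We first claim that $\Psi(y)<-\Psi(Y-w)$ for all $y$, that is,
\begin{equation}\label{eq:numeric}
(z^2+\kappa z-1)\,e^{-z^2/2}<(1-\rho^2+\kappa\rho)\,e^{-\rho^2/2}\qquad\text{for all }z\in\R.
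\end{equation}
Both sides are affine in $\kappa$, so it is enough to check $\kappa=0$ and $\kappa=3$. We use that $e^{-\rho^2/2}>0.8$. For $\kappa=0$ the left side is at most $2e^{-3/2}<0.45$, and the right side exceeds $0.5775\cdot0.8=0.462$. For $\kappa=3$ the right side exceeds $2.5275\cdot0.8>2$. The left side is less than $2$, because
\[
2e^{z^2/2}\geq2e^{0.8}\Bigl(0.2+\frac{z^2}2\Bigr)\geq4.45\Bigl(0.2+\frac{z^2}2\Bigr)>z^2+3z-1.
\]
The last step holds as $1.225z^2-3z+1.89$ has negative discriminant. This proves~\eqref{eq:numeric}.

Next, for $0<v\leq w$ the inequality $\Psi(Y+v)<-\Psi(Y-v)$ is equivalent to
\[
\log\frac{Y+v}{Y-v}-\frac{2v}X<0.
\]
The left side is convex on $[0,w]$ and vanishes at $0$. It is negative at $w$ by~\eqref{eq:numeric}, and so it is negative on $(0,w]$.

Finally, $-\Psi$ is log-concave on $(0,Y)$, and $Y-u$ lies between $Y-w$ and $Y-v$. Therefore
\[
-\Psi(Y-u)\geq\min\{-\Psi(Y-w),-\Psi(Y-v)\}>\Psi(Y+v).\qedhere
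\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:continuous}]
Suppose that $f'(X)=0$ and $f''(X)\geq0$. Let $\nu$ be the probability measure proportional to $\phi(y-X)\,d\mu(y)$. By~\eqref{eq:derivatives}, $\nu$ has mean $X$ and variance at least $1$. In particular $X>0$, and $\mu$ is not concentrated at $0$. Property~\eqref{eq:window} gives $\mu((1.9,\infty))\leq\mu([0.1,1.8])$, and hence
\begin{equation}\label{eq:mass}
\mu\bigl((0,2)\bigr)>0.
\end{equation}

If $X\geq1$, then $\int y(y-Y)\,d\nu\geq X^2+1-XY=0$, that is,
\begin{equation}\label{eq:test}
\int\Psi\,d\mu\geq0.
\end{equation}
If $X<1$, then $\int y(y-2)\,d\nu\geq(X-1)^2\geq0$. Multiplying the integrand by $e^{(1-X)(y-2)}$ does not decrease it at any $y\geq0$. This yields~\eqref{eq:test} for the function $\Psi$ that belongs to $X=1$. So it suffices to refute~\eqref{eq:test} for every $X\geq1$.

If $Y\geq\sqrt{12}$, then $\Psi\leq0$ on the support of $\mu$, and~\eqref{eq:mass} contradicts~\eqref{eq:test}. Let $Y<\sqrt{12}$. We have
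\[
Y+w=X+\frac2X+0.65\geq2\sqrt2+0.65>3.47>\sqrt{12}.
\]
Thus $\mu$ is supported on $[0,Y+w)$, and~\eqref{eq:window} gives
\begin{equation}\label{eq:levels}
\mu\bigl((Y+u,\infty)\bigr)\leq\mu\bigl([Y-w,Y-u]\bigr)\qquad\text{for }0\leq u\leq w.
\end{equation}
The function $H(u)=\max_{0\leq v\leq u}\Psi(Y+v)$ is continuous and nondecreasing on $[0,w]$, and $H(0)=0$. By Lemma~\ref{lem:reflection}, $H(u)<-\Psi(Y-u)$ for $0<u\leq w$. Integrating~\eqref{eq:levels} against $dH(u)$ we obtain
\[
\int_{(Y,\infty)}\Psi\,d\mu\ \leq\int_{(Y,Y+w)}H(y-Y)\,d\mu(y)\ \leq\int_{[Y-w,Y)}H(Y-y)\,d\mu(y)\ <\ -\int_{(0,Y)}\Psi\,d\mu .
\]
The last inequality is strict by~\eqref{eq:mass}, since $Y\geq2$. This contradicts~\eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is a sequence of counterexamples $(d,r,h)$ with $d\to\infty$, and let $n=d+1$. From $r^2\geq d$ we get $\sigma^2\geq(d^2-1)/12$, and so
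\[
\limsup\frac{d+1}\sigma\leq\sqrt{12}.
\]
After passing to a subsequence, the measures $\mu_h$ converge weakly to a probability measure $\mu$ on $[0,\sqrt{12}]$, and the points provided by Lemma~\ref{lem:dip} converge to a point $X$. The functions $\phi'$ and $\phi''$ are bounded and Lipschitz. Hence $f=\mu*\phi$ satisfies $f'(X)=0$ and $f''(X)\geq0$. This contradicts Proposition~\ref{prop:continuous} once we have verified~\eqref{eq:window}.

Fix $\alpha,\beta,y$ as in~\eqref{eq:window}. For large $d$ we have $d+1-y\sigma<(\beta-\alpha)\sigma$. Let $a$ be the number of integers in $(y\sigma,d]$. If $a=0$, then $\mu_h((y,\infty))=0$. Otherwise $a<d+1-y\sigma$, so $(\alpha\sigma,\beta\sigma]$ contains $a$ consecutive integers $b+1,\ldots,b+a$. They satisfy $b\geq0$ and $b+a\leq y\sigma<d$, so Property (W) applies. In both cases
\[
\mu_h\bigl((y,\infty)\bigr)\leq\mu_h\bigl([\alpha,\beta]\bigr).
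\]
The set on the left is open and the set on the right is closed, so this inequality passes to the weak limit.
\end{proof}

\section{Unimodal symmetric decompositions}\label{sec:symmetric}
Proposition~\ref{prop:jochemko} exhibits both parts of the symmetric decomposition of $\U r{d+1}h(t)$ as Veronese transforms. We can therefore apply Theorem~\ref{thm:general} to each of them.

\begin{thm}\label{thm:alternating}
Let $d$ be sufficiently large. Let $h(t)$ be a polynomial of degree $s\leq d$ with nonnegative coefficients that satisfies {\rm(H)} and {\rm(S)}. Then $\U r{d+1}h(t)$ is alternatingly increasing for all $r\geq\max\{2\sqrt d,\,d+1-s\}$.
\end{thm}
\begin{proof}
The polynomials $p$ and $[r]h-p$ of Proposition~\ref{prop:jochemko} have nonnegative coefficients and degree at most $d+r$. For $r\geq2\sqrt d$ and large $d$,
\[
3(d+r)^2\leq3\Bigl(\frac{\sqrt d}2+1\Bigr)^2r^2\leq(d-C)(r^2-1).
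\]
By Theorem~\ref{thm:general}(i) with $n=d$, the polynomials $\tilde p$ and $t\tilde q$ are unimodal. Their coefficients are nonnegative by Lemma~\ref{lem:section}.
\end{proof}

Neither term in the maximum can be dropped. If $h_0>0$ and $r<d+1-s$, then $\tilde q$ has a negative coefficient~\cite[Section 3]{Jochemko22}. To see that the order $\sqrt d$ is needed, let $d=7M-1$ and
\begin{equation}\label{eq:payne}
h(t)=(1+t^{2M}+t^{4M})\,[3M].
\end{equation}
This polynomial is symmetric of degree $d$, so it satisfies (H) and (S). Its coefficients lie in $\{0,1,2\}$. They equal $2$, $1$ and $2$ on three consecutive blocks of length $M$, the first of which starts at $2M$.

Let $2\leq r\leq\sqrt M/13$, so that $\sigma\leq M/16$. For each block choose $k$ with $rk-m$ within $M/4$ of its center. By Lemma~\ref{lem:section}, $r^{-n}c_k$ is the expected value of $h_{rk-J}$, where $J$ has mean $m$ and variance $\sigma^2$. By Chebyshev's inequality, $rk-J$ lies in the block with probability at least $15/16$. So $r^{-n}c_k\geq30/16$ for the two outer blocks, and $r^{-n}c_k\leq17/16$ for the middle one. Hence $\U r{d+1}h(t)$ is not even unimodal.

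\section{Ehrhart theory}\label{sec:ehrhart}
Let $P\subset\R^d$ be a $d$-dimensional lattice polytope. Its \textbf{$h^\ast$-polynomial} $h^\ast_P(t)=h_0+\cdots+h_dt^d$ is defined by
\[
\sum_{k\geq0}|kP\cap\Z^d|\,t^k=\frac{h^\ast_P(t)}{(1-t)^{d+1}}.
\]
The coefficients are nonnegative, $h_0=1$, and $h^\ast_{rP}=\U r{d+1}h^\ast_P$. The \textbf{degree} of $P$ is the degree of $h^\ast_P$. We refer to~\cite{BeckRobins} for background.

Some cases of Theorem~\ref{thm:windows} are known. The case $b=0$ is a refinement of (H) that was stated by Hibi~\cite{Hibi94} and proved by Stapledon~\cite{Stapledon09}. The case $a=1$ follows from Hibi's lower bound theorem~\cite{Hibi94}. For spanning polytopes, and $a+b$ less than the degree, Hofscheier, Katth\"an and Nill~\cite{HKN} proved $h_1+\cdots+h_a\leq h_{b+1}+\cdots+h_{b+a}$. Together with the case $b=0$ this gives (W) in that range.

The idea of deriving inequalities for $h^\ast$-polynomials from the Kemperman--Scherk theorem is due to Stapledon~\cite{Stapledon16}, who applied it to the finite groups attached to lattice simplices. We use its linear analogue, due to Eliahou and Lecouvey~\cite{EliahouLecouvey}, in the fraction field of the Ehrhart ring. We include the short proof of the version that we need. For subspaces $A,B$ of a field we write $AB$ for the span of all products.

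\begin{lem}[{\cite{EliahouLecouvey}}]\label{lem:KS}
Let $K\subseteq E$ be fields, and let $\lambda\colon E\to K$ be $K$-linear with $\lambda(1)=1$. Let $A,B\subseteq E$ be finite-dimensional $K$-subspaces that contain $1$ and satisfy $\lambda(xy)=\lambda(x)\lambda(y)$ for all $x\in A$ and $y\in B$. Then $\dim AB\geq\dim A+\dim B-1$.
\end{lem}
\begin{proof}
Consider all pairs of subspaces that satisfy the hypothesis and whose product lies in $AB$. Choose one for which the sum of the dimensions is maximal and, subject to this, the first dimension is maximal. It suffices to prove the claim for this pair, which we again call $(A,B)$. If $A\cap B=K$, then the subspace $A+B$ of $AB$ has the required dimension.

Otherwise there is a nonzero $e\in A\cap B$ with $\lambda(e)=0$. Put
\[
\alpha=\dim(A+Ae)-\dim A,\qquad\beta=\dim(B+Be)-\dim B.
\]
Since $\lambda(Ae)=0$, we have $Ae\neq A$, and so $\alpha>0$. Consider the pair $(A+Ae,\,B\cap Be^{-1})$. Both spaces contain $1$, and their product lies in $AB$. The pair satisfies the hypothesis, because for $x\in A$ and $y\in B\cap Be^{-1}$ we have
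\[
\lambda(xey)=\lambda(x)\lambda(ey)=0=\lambda(xe)\lambda(y).
\]
Its dimensions are $\dim A+\alpha$ and $\dim B-\beta$. By symmetry, $(A\cap Ae^{-1},\,B+Be)$ is a competing pair with dimensions $\dim A-\alpha$ and $\dim B+\beta$. Maximality of the sum forces $\alpha=\beta$. Then the first new pair contradicts the maximality of $\dim A$.
\end{proof}

Let $\mathcal C\subset\R^{d+1}$ be the cone over $P\times\{1\}$, and let $R=\C[\mathcal C\cap\Z^{d+1}]$, graded by the last coordinate. Let $\omega\subset R$ be the ideal spanned by the monomials in the interior of $\mathcal C$. By theorems of Hochster, Danilov and Stanley, $R$ is a Cohen--Macaulay domain and $\omega$ is its graded canonical module~\cite[Theorem 6.3.5]{BrunsHerzog}.

Choose a number $\gamma_v\in\C$ for each lattice point $v$ of $P\times\{1\}$. For a linear form $u$ on $\C^{d+1}$ put
\[
\theta_u=\sum_vu(v)\,\gamma_v\,x^v\in R_1.
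\]
We call $(\gamma_v)$ \textbf{admissible} if $R$ is a finite module over the algebra $T$ generated by all $\theta_u$. A generic choice is admissible~\cite[Section 4]{Batyrev}, and we fix an admissible one. Then $T$ is a polynomial ring in $d+1$ variables, the map $u\mapsto\theta_u$ is injective, and $R$ and $\omega$ are graded free $T$-modules. A homogeneous basis of $R$ has $h_i$ elements of degree $i$. By Ehrhart reciprocity, a homogeneous basis of $\omega$ has $h_{d+1-i}$ elements of degree $i$. In particular, since $h_0=1$, the $T$-linear maps $\omega\to T$ of degree $-(d+1)$ form a one-dimensional space.

There is a graded $R$-module isomorphism $\omega\cong\Hom_T(R,T(-d-1))$, see~\cite[Section 3.6]{BrunsHerzog}. Evaluation at $1\in R$ gives a nonzero $T$-linear map $\lambda\colon\omega\to T$ of degree $-(d+1)$, and the isomorphism sends $x\in\omega$ to the map $y\mapsto\lambda(xy)$. Let $K\subseteq E$ be the fraction fields of $T$ and $R$. As $E=\omega\otimes_TK$, the map $\lambda$ extends to a $K$-linear map $E\to K$. We have
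\begin{equation}\label{eq:duality}
\omega=\{x\in E:\lambda(xR)\subseteq T\},\qquad\text{and}\qquad\lambda(\omega_c)=0\ \text{ for }c\leq d.
\end{equation}
The second statement holds for degree reasons. For the first, suppose that $\lambda(xR)\subseteq T$. Then some $x'\in\omega$ satisfies $\lambda((x-x')R)=0$. Thus $\lambda$ vanishes on $(x-x')E$, and so $x=x'$.

The next lemma is an algebraic counterpart of the description of the canonical form of a polytope as a push-forward~\cite{ABL}.

\begin{lem}\label{lem:nonzero}
For every admissible choice we have $\lambda(1)\neq0$.
\end{lem}
\begin{proof}
We use induction on $d$. For $d=0$ we have $E=K$, and the claim holds since $\lambda\neq0$.

Let $d\geq1$. For a facet $\Gamma$ of $\mathcal C$, let $\mathfrak p_\Gamma\subset R$ be the ideal spanned by the monomials outside $\Gamma$. Let $\theta_\Gamma=\theta_u$ for a nonzero linear form $u$ that vanishes on $\Gamma$. Then $\theta_\Gamma\in\mathfrak p_\Gamma$.

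Fix one facet $\Gamma$. The ring $R_\Gamma=R/\mathfrak p_\Gamma$ is the Ehrhart ring of the corresponding facet of $P$. It is finite over $T_\Gamma=T/(\theta_\Gamma)$, and both rings have dimension $d$. So $T_\Gamma$ embeds in $R_\Gamma$, and it is the algebra attached to the numbers $\gamma_v$ with $v\in\Gamma$. In particular these numbers are admissible. Let $\omega_\Gamma$ and $\lambda_\Gamma$ be the associated ideal and map.

Let $\omega'$ be the intersection of the ideals $\mathfrak p_{\Gamma'}$ over all facets $\Gamma'\neq\Gamma$. Then $\omega=\omega'\cap\mathfrak p_\Gamma$, and hence $\omega'/\omega\cong\omega_\Gamma$ and $\theta_\Gamma\omega'\subseteq\omega$. Thus $\theta_\Gamma\lambda$ maps $\omega'$ into $T$ and maps $\omega$ into $(\theta_\Gamma)$. It induces a $T_\Gamma$-linear map
\[
\bar\lambda\colon\omega_\Gamma\longrightarrow T_\Gamma
\]
of degree $-d$. If $\bar\lambda$ were zero, then $\lambda(\omega')\subseteq T$. As $\omega'$ is an ideal, \eqref{eq:duality} would give $\omega'\subseteq\omega$, which is false. Hence $\bar\lambda$ is a nonzero scalar multiple of $\lambda_\Gamma$.

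The element $\Theta=\prod_{\Gamma'\neq\Gamma}\theta_{\Gamma'}$ lies in $T\cap\omega'$. Its image $\bar\Theta$ in $T_\Gamma$ is nonzero, because no $\theta_{\Gamma'}$ is proportional to $\theta_\Gamma$. By induction, $\lambda_\Gamma(\bar\Theta)=\bar\Theta\,\lambda_\Gamma(1)\neq0$. Therefore $\bar\lambda(\bar\Theta)\neq0$, and so $\Theta\,\lambda(1)=\lambda(\Theta)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:windows}]
The $K$-span $KR_b\subseteq E$ is spanned by the basis elements of $R$ of degree at most $b$, and similarly for $K\omega_a$. So $1\in KR_b$, and
\[
\dim_KKR_b=h_0+\cdots+h_b,\qquad\dim_KK\omega_a=h_{d-a+1}+\cdots+h_d.
\]
By Lemma~\ref{lem:nonzero} we may multiply $\lambda$ by an element of $K$ to achieve $\lambda(1)=1$. Put $A=K+K\omega_a$ and $B=KR_b$.

Since $a+b\leq d$, it follows from~\eqref{eq:duality} that $\lambda$ vanishes on $K\omega_a\cdot B$. Consequently $\dim A=1+\dim K\omega_a$, and $\lambda(xy)=\lambda(x)\lambda(y)$ for all $x\in A$ and $y\in B$. Moreover $AB\subseteq KR_{a+b}$. Lemma~\ref{lem:KS} now gives
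\[
h_0+\cdots+h_{a+b}\ \geq\ (h_{d-a+1}+\cdots+h_d)+(h_0+\cdots+h_b),
\]
which is (W).
\end{proof}

For the lower bounds we use simplices. Let $v\in\mathbb Q^{d+1}$ have integral coordinate sum and order $V$ modulo $\Z^{d+1}$. With respect to the lattice $\Z^{d+1}+\Z v$, the convex hull of the unit vectors is a lattice simplex. Its $h^\ast$-polynomial is
\[
\sum_{j=0}^{V-1}t^{\{jv_0\}+\cdots+\{jv_d\}},
\]
where $\{\cdot\}$ denotes the fractional part~\cite[Corollary 3.11]{BeckRobins}. Let $1\leq s\leq\frac{d+1}2$ and $q\geq1$. If $v$ has $s$ entries $\frac1{q+1}$, another $s$ entries $\frac q{q+1}$, and zeros elsewhere, we obtain the well-known simplices with $h^\ast$-polynomial $1+qt^s$. Taking $q=1$, Theorem~\ref{thm:general} yields the following.

\begin{cor}\label{cor:degree}
Let $d\geq C$, $1\leq s\leq\frac{d+1}2$ and $r\geq2$. If $r^2\geq1+\frac{3s^2}{d+1-C}$, then $h^\ast_{rP}(t)$ is unimodal for every $d$-dimensional lattice polytope $P$ of degree $s$. If $r^2\leq1+\frac{3s^2}{d+1+C}$, then this fails for some such simplex.
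\end{cor}

Let $\tau(d)$ be the least integer such that $h^\ast_{rP}(t)$ is unimodal for all $d$-dimensional lattice polytopes $P$ and all $r\geq\tau(d)$.

\begin{cor}\label{cor:threshold}
For all sufficiently large $d$,
\[
\tfrac12\sqrt{3d}-1\ \leq\ \tau(d)\ \leq\ \lceil\sqrt d\,\rceil .
\]
\end{cor}
\begin{proof}
The upper bound follows from Theorems~\ref{thm:main} and~\ref{thm:windows}. For the lower bound take $s=\lfloor\frac{d+1}2\rfloor\geq\frac d2$ in Corollary~\ref{cor:degree}. This gives
\[
\tau(d)>\sqrt{\frac{3d^2}{4(d+1+C)}}=\tfrac12\sqrt{3d}-o(1).\qedhere
\]
\end{proof}

\begin{rem}\label{rem:logconcave}
Log-concavity behaves differently. Let $h^\ast_P(t)=1+qt^s$ and $2\leq r<s$, and put $k=\lceil s/r\rceil\geq2$. By Lemma~\ref{lem:section}, the coefficients $c_{k-2}$ and $c_{k-1}$ of $h^\ast_{rP}(t)$ are positive and independent of $q$, while $c_k\geq q$. For large $q$ we get $c_{k-1}^2<c_{k-2}c_k$. So log-concavity and real-rootedness for all $d$-dimensional lattice polytopes require $r\geq\lfloor\frac{d+1}2\rfloor$.
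\end{rem}

Since $h^\ast$-polynomials satisfy (H) and (S), Theorem~\ref{thm:alternating} applies to them.

\begin{cor}\label{cor:alternating}
Let $P$ be a lattice polytope of sufficiently large dimension $d$ and of degree $s$. Then $h^\ast_{rP}(t)$ is alternatingly increasing for all $r\geq\max\{2\sqrt d,\,d+1-s\}$. In particular, $r\geq2\sqrt d$ suffices if $P$ has an interior lattice point.
\end{cor}

The order $\sqrt d$ is optimal here even for reflexive simplices. Indeed, let $v=\frac1{9M}(1,\ldots,1,3,\ldots,3)$ with $6M$ ones and $M$ threes. This gives one of Payne's reflexive simplices~\cite{Payne}, and its $h^\ast$-polynomial is~\eqref{eq:payne}.

We know of no lattice polytopes that need asymptotically more dilation than the simplices with $h^\ast$-polynomial $1+t^{\lfloor(d+1)/2\rfloor}$.

\begin{quest}
Does $\tau(d)/\sqrt d$ converge to $\sqrt3/2$?
\end{quest}

\begin{thebibliography}{99}

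\bibitem{ABL}
{\sc N.~Arkani-Hamed, Y.~Bai, and T.~Lam}, {\em Positive geometries and canonical forms}, J. High Energy Phys., (2017), no.~11, 039.

\bibitem{Batyrev}
{\sc V.~V. Batyrev}, {\em Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori}, Duke Math. J., 69 (1993), pp.~349--409.

\bibitem{BJM}
{\sc M.~Beck, K.~Jochemko, and E.~McCullough}, {\em $h^\ast$-polynomials of zonotopes}, Trans. Amer. Math. Soc., 371 (2019), pp.~2021--2042.

\bibitem{BeckRobins}
{\sc M.~Beck and S.~Robins}, {\em Computing the Continuous Discretely}, Springer, New York, 2007.

\bibitem{BeckStapledon}
{\sc M.~Beck and A.~Stapledon}, {\em On the log-concavity of Hilbert series of Veronese subrings and Ehrhart series}, Math. Z., 264 (2010), pp.~195--207.

\bibitem{Braun}
{\sc B.~Braun}, {\em Unimodality problems in Ehrhart theory}, in Recent Trends in Combinatorics, vol.~159 of IMA Vol. Math. Appl., Springer, 2016, pp.~687--711.

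\bibitem{BHMMV}
{\sc B.~Braun, M.~Hlavacek, C.~J. Meza, S.~Morales, and A.~R. Vindas-Mel\'endez}, {\em Ehrhart $h^\ast$-distributions}, arXiv:2607.15886, (2026).

\bibitem{BrentiWelker}
{\sc F.~Brenti and V.~Welker}, {\em The Veronese construction for formal power series and graded algebras}, Adv. Appl. Math., 42 (2009), pp.~545--556.

\bibitem{BrunsHerzog}
{\sc W.~Bruns and J.~Herzog}, {\em Cohen--Macaulay Rings}, Cambridge University Press, Cambridge, revised~ed., 1998.

\bibitem{EliahouLecouvey}
{\sc S.~Eliahou and C.~Lecouvey}, {\em On linear versions of some addition theorems}, Linear Multilinear Algebra, 57 (2009), pp.~759--775.

\bibitem{Ferroni}
{\sc L.~Ferroni}, {\em Unimodality shenanigans in Ehrhart theory}, arXiv:2609.10513, (2026).

\bibitem{Handelman}
{\sc D.~Handelman}, {\em Log concavity of $(1+x)^m(1+x^k)$}, arXiv:1102.2961, (2011).

\bibitem{Hibi90}
{\sc T.~Hibi}, {\em Some results on Ehrhart polynomials of convex polytopes}, Discrete Math., 83 (1990), pp.~119--121.

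\bibitem{Hibi94}
{\sc T.~Hibi}, {\em A lower bound theorem for Ehrhart polynomials of convex polytopes}, Adv. Math., 105 (1994), pp.~162--165.

\bibitem{Higashitani}
{\sc A.~Higashitani}, {\em Unimodality of $\delta$-vectors of lattice polytopes and two related properties}, Eur. J. Math., 5 (2019), pp.~333--355.

\bibitem{HKN}
{\sc J.~Hofscheier, L.~Katth\"an, and B.~Nill}, {\em Spanning lattice polytopes and the uniform position principle}, arXiv:1711.09512, (2017).

\bibitem{Jochemko18}
{\sc K.~Jochemko}, {\em On the real-rootedness of the Veronese construction for rational formal power series}, Int. Math. Res. Not. IMRN, (2018), pp.~4780--4798.

\bibitem{Jochemko22}
{\sc K.~Jochemko}, {\em Symmetric decompositions and the Veronese construction}, Int. Math. Res. Not. IMRN, (2022).

\bibitem{Liu}
{\sc F.~Liu}, {\em Ehrhart properties under operations on lattice polytopes}, arXiv:2610.06338, (2026).

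\bibitem{Nill}
{\sc B.~Nill}, {\em Lattice polytopes of large width have real-rooted (local) Ehrhart $h^\ast$-polynomials}, arXiv:2608.03635, (2026).

\bibitem{Payne}
{\sc S.~Payne}, {\em Ehrhart series and lattice triangulations}, Discrete Comput. Geom., 40 (2008), pp.~365--376.

\bibitem{Stanley91}
{\sc R.~P. Stanley}, {\em On the Hilbert function of a graded Cohen--Macaulay domain}, J. Pure Appl. Algebra, 73 (1991), pp.~307--314.

\bibitem{Stapledon09}
{\sc A.~Stapledon}, {\em Inequalities and Ehrhart $\delta$-vectors}, Trans. Amer. Math. Soc., 361 (2009), pp.~5615--5626.

\bibitem{Stapledon16}
{\sc A.~Stapledon}, {\em Additive number theory and inequalities in Ehrhart theory}, Int. Math. Res. Not. IMRN, (2016), pp.~1497--1540.

\end{thebibliography}
\end{document}
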